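\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\newcommand{\Gnp}{G^{(k)}(n,p)}
\newcommand{\Kn}{K^{(k)}_n}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\ext}{ext}
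\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Spanning subgraphs with high discrepancy\\ in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be any $n$-vertex $k$-uniform hypergraph with bounded maximum degree and no isolated vertices. We prove that if $p$ exceeds $n^{-1/m_k(F)}$ by a polylogarithmic factor, then with high probability every $r$-colouring of the edges of the random hypergraph $\Gnp$ contains a spanning copy of $F$ with $e(F)/r+\Omega(n)$ edges of one colour. The exponent cannot be improved in general. It follows that the discrepancy threshold is bounded by a power of the containment threshold, which answers a question of Gishboliner, Glock and Sgueglia for all bounded-degree hypergraphs. For tight Hamilton cycles, factors, trees, planar graphs and every other hyperfinite family, we show that $\Gnp$ has asymptotically the same discrepancy as the complete hypergraph. Both results come from a transference principle for Ramsey-type properties of spanning structures. Its proof combines containers with spread measures and the local lemma.
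\end{abstract}

\section{Introduction}

A recurring theme of discrepancy theory is that a large structure cannot be coloured too evenly. We study this theme for spanning subgraphs of $k$-uniform hypergraphs (\emph{$k$-graphs}), where $k\ge2$. For $k$-graphs $F\subseteq G$, let $D_r(F,G)$ be the largest $d$ such that every $r$-colouring of the edges of $G$ contains a copy of $F$ with at least $d$ edges of one colour. The pigeonhole principle gives $D_r(F,G)\ge e(F)/r$, and a copy which beats this bound by $\Omega(e(F))$ is said to have \emph{high discrepancy}.

For dense $G$, the subject goes back to the work of Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} on trees, which Christoph, Gishboliner and Krivelevich~\cite{CGK} extended to general spanning subgraphs of the complete graph. Minimum degree conditions forcing high discrepancy are known for Hamilton cycles and factors in graphs~\cite{BCJP,BCG}, and for perfect matchings and tight Hamilton cycles in hypergraphs~\cite{BTZ,GGS,BCHM}. For random $G$, the structures have so far been treated one at a time. Gishboliner, Krivelevich and Michaeli~\cite{GKM} showed that, above the Hamiltonicity threshold, the random graph has asymptotically the same discrepancy for Hamilton cycles as the complete graph. Hypergraph matchings were studied by Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} and by Keevash and Michaeli~\cite{KM}, and monochromatic tilings by Arag\~ao, Cheng, Filipe, Miyazaki, Peng and Yan~\cite{ACFMPY}.

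Gishboliner, Glock and Sgueglia~\cite{GGS} asked for a general result. Given a family $\cF$ of $k$-graphs on $[n]$, let $p_0$ be the threshold for the binomial random $k$-graph $\Gnp$ to contain a member of $\cF$. Let $p_1$ be the threshold for every colouring of $\Gnp$ to contain a member with high discrepancy. They asked whether $p_1$ can be bounded in terms of $p_0$, and whether the progress on expectation thresholds~\cite{FKNP,PP} helps with this. Some restriction on $\cF$ is needed. For example, if $\cF$ consists of all $K_s$-factors together with the perfect matchings between two fixed halves of $[n]$, then $p_0=O(\log n/n)$ while $p_1=\Omega(n^{-2/s})$, since one colouring balances all of these matchings.

We answer the question when $\cF$ is the family of copies of an arbitrary bounded-degree $k$-graph $F$. The relevant parameter is the \emph{$k$-density}
\[
m_k(F):=\max\left(\Big\{\frac1{k-1}\Big\}\cup\Big\{\frac{e(H)-1}{v(H)-k}: H\subseteq F,\ v(H)>k\Big\}\right).
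\]

\begin{theorem}\label{thm:main}
For all $k,r\ge2$ and $\Delta\ge1$ there exists $\mu>0$ such that the following holds. Let $F$ be an $n$-vertex $k$-graph with maximum degree at most $\Delta$ and no isolated vertices, and let $p\ge n^{-1/m_k(F)}\log^{20k}n$. Then w.h.p.\ every $r$-colouring of the edges of $\Gnp$ contains a copy of $F$ with at least $(1+\mu)e(F)/r$ edges of the same colour.
\end{theorem}

Let $p_0(F)$ be the value of $p$ at which $\Gnp$ contains $F$ with probability $1/2$, and define $p_1(F)$ in the same way for the property in Theorem~\ref{thm:main}.

\begin{cor}\label{cor:thresholds}
For $F$ as in Theorem~\ref{thm:main} and $n$ large, we have
\[
p_1(F)\le 2\,p_0(F)^{1/k}\log^{20k}n .
\]
If $m_k(F)$ is attained by a subgraph with $\Omega(\log n)$ edges, then $p_1(F)=O(p_0(F)\log^{20k}n)$.
\end{cor}

The second statement applies to tight Hamilton cycles, powers of Hamilton cycles, bounded-degree trees, and connected bounded-degree graphs of girth $\Omega(\log n)$. It fails for general $F$. A $C_4$-factor has $m_2=3/2$ and $p_0=n^{-3/4+o(1)}$ (see~\cite{JKV}), and the next result shows that for two colours it has $p_1=n^{-2/3+o(1)}$. Thus the exponent in Theorem~\ref{thm:main} is best possible in general.

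\begin{prop}\label{prop:C4}
If $p=o(n^{-2/3})$, then w.h.p.\ $G^{(2)}(n,p)$ has a $2$-edge-colouring in which every $C_4$-factor has $n/2+o(n)$ edges of each colour.
\end{prop}

For most of the structures studied in the area we also obtain the optimal amount of discrepancy. A sequence $(F_n)$ of $n$-vertex $k$-graphs is \emph{hyperfinite} if for every $\gamma>0$ there is $h$ such that each $F_n$ can be split into components with at most $h$ vertices by deleting at most $\gamma n$ edges. Examples are $H$-factors, Hamilton $\ell$-cycles, powers of tight Hamilton cycles, and bounded-degree trees and planar graphs.

\begin{theorem}\label{thm:optimal}
Let $k,r\ge2$, let $(F_n)$ be a hyperfinite sequence of $k$-graphs with bounded maximum degree, and let $p\ge n^{-1/m_k(F_n)}\log^{20k}n$. Then w.h.p.
\[
D_r\big(F_n,\Gnp\big)=D_r\big(F_n,\Kn\big)-o(n).
\]
\end{theorem}

For instance, the random $k$-graph with $p=\log^{20k+1}n/n$ is asymptotically as good as the complete one for the discrepancy of tight Hamilton cycles. For Hamilton cycles in graphs and for perfect matchings, the results of~\cite{GKM,GGMS} give the same conclusion with a smaller logarithmic factor.

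Theorems~\ref{thm:main} and~\ref{thm:optimal} are instances of one principle. A \emph{placement} of an $n$-vertex $k$-graph $F$ is a bijection $\phi\colon V(F)\to[n]$. A \emph{coloured placement} is a pair $(\phi,c)$, where $\phi$ is a placement and $c\colon E(F)\to[r]$. A colouring $\chi$ of a $k$-graph $G$ on $[n]$ \emph{contains} $(\phi,c)$ if $\phi(e)$ is an edge of $G$ of colour $c(e)$ for every $e\in E(F)$. Two coloured placements are \emph{$\eps$-close} if the placements differ on at most $\eps n$ vertices and the colourings differ on at most $\eps n$ edges.

\begin{theorem}[Transference]\label{thm:transfer}
For all $k\ge2$, $r,\Delta,K\ge1$ and $\eps>0$, the following holds. Let $F$ be an $n$-vertex $k$-graph with maximum degree at most $\Delta$. Let $\cB$ be a set of coloured placements of $F$ such that every $r$-colouring of $\Kn$ contains at least $K^{-n}n!$ members of $\cB$. If $p\ge n^{-1/m_k(F)}\log^{20k}n$, then w.h.p.\ every $r$-colouring of $\Gnp$ contains a coloured placement which is $\eps$-close to a member of $\cB$.
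\end{theorem}

The approximation concerns only membership of $\cB$: the copy of $F$ is spanning and all its edges are present. For $F$ of fixed size, transference at the density $n^{-1/m_k(F)}$ is the subject of the random Ramsey theorem of R\"odl and Ruci\'nski~\cite{RR}, the work of Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht}, and the container method~\cite{BMS,ST}. For spanning graphs, the main general tool has been the sparse blow-up lemma~\cite{ABHKP}, whose general form needs $p\ge C(\log n/n)^{1/\Delta}$. By comparison, graphs of maximum degree $\Delta\ge2$ have $m_2(F)\le(\Delta+2)/2$.

The closest earlier work is very recent. Building on Campos and Samotij~\cite{CS}, Campos and Cheng~\cite{CC} proved a container theorem suited to hypergraphs of very large uniformity. Containers have since been applied to monochromatic graphs of linear size in random graphs~\cite{SizeRamsey} and to universality~\cite{Universality}. We use a container theorem of the same kind. However, such a theorem only detects properties which survive the deletion of a small fraction of the edges, and containing a spanning subgraph is not one of them. Our main contribution is a way around this obstacle which works for every $F$, including expanders.

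\bigskip
\textbf{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument, and Sections~\ref{sec:prelim} and~\ref{sec:containers} contain the tools. The key lemma is proved in Section~\ref{sec:key}, and the structure that it needs is found in Section~\ref{sec:scattered}. We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer} and the remaining results in Section~\ref{sec:discrepancy}. We end with some open problems.

\bigskip
\textbf{Notation.}
We regard a set $S$ of $k$-sets as a $k$-graph with $|S|$ edges whose vertex set $V(S)$ is their union, and write $v(S):=|V(S)|$. An \emph{embedding} of $S$ into $F$ is an injection $V(S)\to V(F)$ which maps edges to edges. The \emph{distance} between two vertices is the least number of edges in a sequence of consecutively intersecting edges joining them.

A set \emph{avoids} a family $\cG$ of sets if no member of $\cG$ is a subset of it. We put $w_x(\cG):=\sum_{S\in\cG}x^{|S|}$. We write $X_p$ for the random subset of $X$ which contains each element independently with probability $p$. Logarithms are natural, and $1/n\ll a,b$ means that $n$ is sufficiently large in terms of $a$ and $b$. An event holds \emph{w.h.p.} if its probability tends to $1$ as $n\to\infty$. All such statements are uniform in $F$ and $\cB$.

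\section{Proof overview}\label{sec:overview}

We sketch the proof of Theorem~\ref{thm:transfer}. Put $q:=n^{-1/m_k(F)}$ and write the random $k$-graph as $G_1\cup G_2$, with $G_1$ and $G_2$ independent. Almost all edges of our copy will lie in $G_1$, where we control their colours. The others will lie in $G_2$, and we ignore their colours.

It is tempting to find almost all of $F$ in $G_1$ and then finish by sprinkling $G_2$. This does not work, because the colouring of $G_1$ may depend on $G_2$. Nor can we take a union bound over the colourings, as $G_2$ has an isolated vertex with probability $\exp(-O(pn^{k-1}))$. We therefore expose $G_2$ first, and use only a deterministic property of it.

\medskip
\textbf{Reduction to a dense problem.}
Call a family $\cG$ of subgraphs of $\Kn$ \emph{light} if, roughly, a random $k$-graph of density slightly above $q$ has far more edges than it has members of $\cG$. Containers give the following (Lemma~\ref{lem:reduction}).
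\begin{enumerate}[label=(\textbf{L1})]
\item To find a coloured structure in every colouring of $G_1$, it suffices to find one which avoids $\cG$, for every colouring of $\Kn$ and every light family $\cG$.
\end{enumerate}
No spanning copy of $F$ can avoid every light family, since $\cG$ may contain all edges at some vertex. Such vertices have to be covered by edges of $G_2$. The difficulty is that $\cG$ is chosen after $G_2$, so it may also forbid the ways of continuing these edges to a copy of~$F$.

\medskip
\textbf{Patching.}
We prepare more copies of $F$ in $G_2$ than a light family can attack (Lemma~\ref{lem:scattered}).
\begin{enumerate}[label=(\textbf{L2})]
\item W.h.p.\ $G_2$ contains about $qn^{k-1}$ copies of $F$ which are \emph{scattered}, meaning that no set of vertices is close together in too many of them.
\end{enumerate}
Given $\cG$, we choose one of these copies, $\phi_i$, and a placement $\phi$ with the desired colours, in such a way that $\cG$ causes trouble at only $o(n)$ vertices. We follow $\phi_i$ on a set $Q$ around the trouble, and follow $\phi$ almost everywhere else. The few vertices displaced in the process are placed again using the local lemma. This is the key lemma (Lemma~\ref{lem:key}).
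\begin{enumerate}[label=(\textbf{L3})]
\item There is a placement which is close to $\phi$, agrees with $\phi_i$ on $Q$, and whose edges outside $Q$ avoid $\cG$.
\end{enumerate}
For this to work we enlarge $Q$ until no part of $F$ is attached to it too densely. This makes it expensive for $\cG$ to block the continuation of any one copy $\phi_i$.

\section{Preliminaries}\label{sec:prelim}

Throughout Sections~\ref{sec:prelim}--\ref{sec:transfer}, the integers $k\ge2$ and $r,\Delta\ge1$ are fixed, $n$ is large, and $F$ is an $n$-vertex $k$-graph with maximum degree at most $\Delta$. We set
\[
V:=[n],\qquad X:=\binom Vk,\qquad q:=n^{-1/m_k(F)},\qquad t:=\lceil qn^{k-1}\rceil .
\]
We often use that $n(n-1)\cdots(n-j+1)\ge(n/3)^j$ for all $j\le n$.

\subsection{Bounded-degree hypergraphs}

Since $1/(k-1)\le m_k(F)\le2\Delta$, we have $n^{1-k}\le q\le n^{-1/(2\Delta)}$, and hence $t\le2qn^{k-1}$. If $S\neq\emptyset$ has an embedding into $F$, then $n^{k-v(S)}\le q^{|S|-1}$ by the definition of $m_k(F)$. Therefore
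\begin{equation}\label{eq:density}
n^{1-v(S)}\le q^{|S|}\qquad\text{and}\qquad tn^{1-v(S)}\le 2q^{|S|}.
\end{equation}
This is the only way in which the $k$-density enters the proof. We also need some standard counts.

\begin{fact}\label{fact:count}
Let $B$ be a $k$-graph with maximum degree at most $D$, where $D\ge1$.
\begin{enumerate}[label=\rm(\roman*)]
\item A connected $k$-graph $S$ has at most $(kD)^{v(S)}$ embeddings into $B$ in which the image of one given vertex, or of one given edge, is prescribed.
\item Each edge of $B$ lies in at most $(3kD)^s$ connected subgraphs with $s$ edges.
\item At most $(kD)^s$ vertices are within distance $s$ of any given vertex.
\end{enumerate}
\end{fact}

The next lemma is a version of the closure operation of Shelah and Spencer~\cite{SS}. Allen and B\"ottcher~\cite{AB} used a similar device for embeddings.

\begin{lemma}\label{lem:closure}
Every $Q_0\subseteq V(F)$ is contained in a set $Q$ with $|Q|\le3k|Q_0|\log n$ such that the following holds. If $S\subseteq E(F)$ and no edge of $S$ is contained in $Q$, then $n^{-|V(S)\sm Q|}\le(2q)^{|S|}$.
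\end{lemma}

\begin{proof}
Choose $Q\supseteq Q_0$ to minimise $\sigma(Q):=n^{|Q|}(2q)^{e(F[Q])}$. For $S$ as in the statement, we have
$1\le\sigma(Q\cup V(S))/\sigma(Q)\le n^{|V(S)\sm Q|}(2q)^{|S|}$, as required. By~\eqref{eq:density} we have $n^{|Q|}q^{e(F[Q])}\ge1$, so
$2^{e(F[Q])}\le\sigma(Q)\le\sigma(Q_0)\le n^{|Q_0|}$. By minimality, every vertex of $Q\sm Q_0$ lies in an edge of $F[Q]$. The bound on $|Q|$ follows.
\end{proof}

\subsection{Probabilistic tools}

We use Chernoff's inequality in the form $\PP[Z\ge z]\le\exp(-z)$, valid for binomial $Z$ and $z\ge7\EE[Z]$ (see~\cite[Corollary~2.4]{JLR}). A random subset $Y$ of $X$ is \emph{$x$-spread} if $\PP[B\subseteq Y]\le x^{|B|}$ for all $B\subseteq X$.

\begin{theorem}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}]\label{thm:FKNP}
There is an absolute constant $K_0$ such that if $Y$ is $x$-spread and $p\ge K_0x\log|X|$, then with probability at least $1/2$ the set $X_p$ contains a set in the support of $Y$.
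\end{theorem}

The following is the local lemma for random bijections.

\begin{lemma}[Lu and Sz\'ekely~\cite{LS}]\label{lem:LLL}
Let $\sigma\colon R\to U$ be a uniformly random bijection between finite sets. Let $(\pi_a)_{a\in A}$ be partial injections from $R$ to $U$, and write $a\sim b$ if $a\ne b$ and the domains or the ranges of $\pi_a$ and $\pi_b$ intersect. Suppose that there are $z_a\in[0,1)$ with
$\PP[\sigma\text{ extends }\pi_a]\le z_a\prod_{b\sim a}(1-z_b)$ for all $a\in A$. Then some bijection $R\to U$ extends none of the $\pi_a$.
\end{lemma}

\section{Reduction to the complete hypergraph}\label{sec:containers}

We need a container lemma for hypergraphs of arbitrary uniformity. As mentioned above, a result of this kind is due to Campos and Cheng~\cite{CC}, and we claim no novelty for the statement. We include a short proof of the version we use. It combines the hard-core measure, as in~\cite{CS}, with fragment counting in the style of~\cite{ALWZ,FKNP,PP}.

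\begin{lemma}\label{lem:containers}
Let $Y$ be a set of size $M\ge10$, let $0<\eta\le1$ and $0<x\le\eta/(1800\log^2M)$, and let $\cH$ be a family of subsets of $Y$. Then there is a family $\cW$ of subsets of $Y$, each of size at most $7200\eta^{-1}xM\log^4M$, and for each $W\in\cW$ there are a set $C_W$ with $W\subseteq C_W\subseteq Y$ and a family $\cG_W$ of non-empty subsets of $Y$, such that
\begin{enumerate}[label=\rm(\roman*)]
\item every $I\subseteq Y$ which avoids $\cH$ satisfies $W\subseteq I\subseteq C_W$ for some $W\in\cW$;
\item $w_x(\cG_W)\le\eta xM$, and every subset of $C_W$ which avoids $\cG_W$ also avoids $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L:=\lceil\log M\log(M+1)\rceil\le2\log^2M$ and $\lambda:=900Lx/\eta\le1$. For $a\ge2$, let $s(a):=\lceil a/\log(M+1)\rceil$. Let $\cJ$ be a non-empty down-closed family of subsets of $Y$, and let $W\in\cJ$. Call a set $A\notin\cJ$ of size $a\ge2$ \emph{stubborn} for $(\cJ,W)$ if $W\cup T\in\cJ$ for all $T\subseteq A$ with $|T|\le a-s(a)$.

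\begin{claim}\label{claim:round}
There is $W\in\cJ$ with $|W|\le2\lambda M$ whose family $\cG$ of stubborn sets has $w_x(\cG)\le\eta xM/L$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:round}]
Choose $W\in\cJ$ with probability $\pi(W)$ proportional to $\lambda^{|W|}$. As $\cJ$ is down-closed, $\EE|W|\le\lambda M$. Fix $a\ge2$, put $s:=s(a)$, and consider the pairs $(W,A)$ in which $A$ is stubborn and has size $a$. Since $W\cup(A\sm W)\notin\cJ$, we have $|A\sm W|>a-s$. Fix $T\subseteq A\sm W$ of size $a-s$, and put $Z:=W\cup T\in\cJ$ and $R:=A\sm T$. The triple $(Z,R,T)$ determines $(W,A)$, and $\pi(W)=\lambda^{s-a}\pi(Z)$.

The set $Z\cup R=W\cup A$ has a subset of size $a$ which is not in $\cJ$. Let $A'$ be the first one in some fixed order, so that $A'$ depends only on $(Z,R)$. As $W\cup(A'\cap A)\supseteq A'$ and $A$ is stubborn, we have $|A'\cap A|>a-s$. Hence $|T\sm A'|\le s-1$, and there are at most $2^a(M+1)^{s-1}$ choices for $T$ given $(Z,R)$. There are at most $M^s$ choices for $R$. Summing over $Z$, the expected contribution of the stubborn sets of size $a$ to $w_x(\cG)$ is at most
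\[
x^a\lambda^{s-a}M^s2^a(M+1)^{s-1}\le\lambda M(2x/\lambda)^a(M+1)^{2(s-1)}\le\lambda M(15x/\lambda)^a .
\]
The sum over $a\ge2$ is at most $450x^2M/\lambda=\eta xM/(2L)$. The claim follows from two applications of Markov's inequality.
\end{proof}

Starting from $\cJ_0:=\cJ$, for $j=1,\dots,L$ apply Claim~\ref{claim:round} to $\cJ_{j-1}$ to obtain $W_j$ and $\cG_j$, and put $\cJ_j:=\{T:W_j\cup T\in\cJ_{j-1}\}$. This is a non-empty down-closed subfamily of $\cJ_{j-1}$. Let $\rho:=1-1/\log(M+1)$. By induction and the definition of a stubborn set, every $A\notin\cJ$ which avoids $\cG_1\cup\dots\cup\cG_j$ has a subset $T\notin\cJ_j$ with $|T|\le\max\{1,\rho^jM\}$. Put
\[
W:=W_1\cup\dots\cup W_L\in\cJ,\qquad \cG_W:=\cG_1\cup\dots\cup\cG_L,\qquad C_W:=\{y\in Y:W\cup\{y\}\in\cJ\}.
\]
Since $\rho^LM\le1$, every subset of $C_W$ which avoids $\cG_W$ belongs to $\cJ$. Also $|W|\le2\lambda ML$ and $w_x(\cG_W)\le\eta xM$. Finally, every $I\in\cJ$ with $W\subseteq I$ satisfies $I\subseteq C_W$.

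Now let $\cJ$ initially consist of all sets which avoid $\cH$. As long as $\cJ$ is non-empty, construct $W$, $C_W$ and $\cG_W$ as above, add $W$ to $\cW$, and delete $W$ and all its supersets from $\cJ$. The resulting family $\cW$ is as required.
\end{proof}

Put $q_1:=q\log^{2k+3}n$. A family $\cG$ of non-empty subsets of $X$ is \emph{light} if
\[
w_{q_1}(\cG)\le qn^k/\log^3n .
\]
We identify an $r$-colouring $\chi$ of a set $A\subseteq X$ with the subset $\{(e,\chi(e)):e\in A\}$ of $X\times[r]$.

\begin{lemma}\label{lem:reduction}
Let $\cH$ be a family of subsets of $X\times[r]$. Suppose that for every $\chi^*\colon X\to[r]$ and every light family $\cG$, there is a set $A\subseteq X$ which avoids $\cG$ and has $\chi^*|_A\in\cH$. If $p\ge q\log^{16k}n$, then w.h.p.\ no $r$-colouring of $X_p$ avoids $\cH$.
\end{lemma}

\begin{proof}
Put $N:=|X|$ and $\delta:=\log^{-2k-6}n$, so that $\delta q_1N\le qn^k/\log^3n$. Apply Lemma~\ref{lem:containers} with $Y:=X\times[r]$, $x:=q_1$ and $\eta:=\delta/(2r)$. The sets in $\cW$ have size at most some $s=O(\delta^{-1}q_1N\log^4n)$. For $W\in\cW$, let $D_W$ be the set of $e\in X$ such that $(e,c)\notin C_W$ for all $c\in[r]$.

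Suppose that $|D_W|\le\delta N/2$. Choose $\chi^*\colon X\to[r]$ with $(e,\chi^*(e))\in C_W$ for all $e\notin D_W$. Let $\cG$ consist of the singletons $\{e\}$ with $e\in D_W$ and the sets $S$ with $\chi^*|_S\in\cG_W$. Then $w_{q_1}(\cG)\le\delta q_1N$, so $\cG$ is light. For the set $A$ given by the hypothesis, $\chi^*|_A$ is a member of $\cH$ which lies in $C_W$ and avoids $\cG_W$. This contradicts Lemma~\ref{lem:containers}(ii), so $|D_W|>\delta N/2$ for all $W\in\cW$.

If a colouring of $X_p$ avoids $\cH$, then it lies between $W$ and $C_W$ for some $W\in\cW$. In this case $X_p$ contains $|W|$ prescribed elements and is disjoint from $D_W$. With $\xi:=\delta/(8r)$, the probability that this happens for some $W$ is at most
\[
\sum_{j\le s}\binom{rN}{j}p^j\exp(-\delta pN/2)\le\xi^{-s}\exp\big(\xi rpN-\delta pN/2\big)\le\exp(-\delta pN/4)=o(1).
\]
Here we used that $s\log(1/\xi)\le\delta pN/8$, which holds because $p\ge q\log^{6k+20}n=\delta^{-2}q_1\log^5n$.
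\end{proof}

\section{Key lemma}\label{sec:key}

A sequence $\phi_1,\dots,\phi_t$ of placements is \emph{scattered} if the following holds for every non-empty $T\subseteq V$ and every integer $s\ge1$. The number of $i\in[t]$ for which any two vertices of $\phi_i^{-1}(T)$ are at distance at most $s$ in $F$ is at most
\begin{equation}\label{eq:scattered}
(k\Delta)^{ks}\log^2n\cdot\max\{1,tn^{1-|T|}\}.
\end{equation}

\begin{lemma}[Key lemma]\label{lem:key}
Let $1/n\ll\eps,1/K,1/k,1/\Delta$. Let $\phi_1,\dots,\phi_t$ be scattered, let $\cG$ be light, and let $\Phi$ be a set of at least $K^{-n}n!$ placements. Then there are a placement $\psi$ and a set $Q\subseteq V(F)$ with $|Q|\le\eps n$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\psi$ agrees with some $\phi\in\Phi$ on all but at most $\eps n$ vertices;
\item $\psi$ agrees with some $\phi_i$ on $Q$;
\item the set $\{\psi(e):e\in E(F),\ e\not\subseteq Q\}$ avoids $\cG$.
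\end{enumerate}
\end{lemma}

The idea is to list in advance all the ways in which a member of $\cG$ could arise when each vertex follows $\phi_i$, follows $\phi$, or is placed at random. We will show that these have small total weight. We can then choose $Q$ to contain all the places where the weight is concentrated.

\begin{proof}
We first make $\Phi$ spread by fixing a few values, as in~\cite{ALWZ,KZ}. Let $\pi$ be a partial injection from $V(F)$ to $V$, with domain $R_0$ as large as possible, such that at least a $(\log n/n)^{|R_0|}$-fraction of $\Phi$ extends $\pi$. Then $(n-|R_0|)!\ge K^{-n}n!(\log n/n)^{|R_0|}$. This gives $(\log n/3)^{|R_0|}\le K^n$, and so $|R_0|=o(n)$. Let $\phi$ be a uniformly random member of $\Phi$ extending $\pi$. By the maximality of $R_0$,
\begin{equation}\label{eq:spreadphi}
\PP[\phi(x_1)=u_1,\dots,\phi(x_j)=u_j]\le(\log n/n)^j
\end{equation}
for all distinct $x_1,\dots,x_j\in V(F)\sm R_0$ and all $u_1,\dots,u_j\in V$.

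For $S\subseteq X$, call $T\subseteq V(S)$ \emph{admissible} if every component $S'$ of $S$ satisfies
\begin{equation}\label{eq:admissible}
n^{-|V(S')\sm T|}\le(2q)^{|S'|}.
\end{equation}
Let $\ext_i(S,T)$ be the number of embeddings of $S$ into $F$ which agree with $\phi_i^{-1}$ on $T$.

\begin{claim}\label{claim:ext}
If $S\ne\emptyset$ and $T$ is admissible, then
\[
\sum_{i=1}^t\ext_i(S,T)\,n^{-|V(S)\sm T|}\le(k\Delta)^{2k|S|}(2q)^{|S|}\log^2n .
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:ext}]
We may assume that $S$ has an embedding into $F$. Let $S_1,\dots,S_c$ be its components, and put $T_j:=T\cap V(S_j)$ and $a_{ij}:=\ext_i(S_j,T_j)\,n^{|T_j|-v(S_j)}$. The $i$th summand is at most $\prod_ja_{ij}$. By Fact~\ref{fact:count}(i),
\[
a_{ij}\le(k\Delta)^{v(S_j)}\cdot\begin{cases}n^{1-v(S_j)}&\text{if }T_j=\emptyset,\\ n^{|T_j|-v(S_j)}&\text{otherwise.}\end{cases}
\]
Thus $a_{ij}\le(k\Delta)^{k|S_j|}(2q)^{|S_j|}$ in both cases, by~\eqref{eq:density} and~\eqref{eq:admissible} respectively. We use this bound for $j\ge2$, and it remains to prove the claim for $S_1$.

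If $T_1=\emptyset$, then $\sum_ia_{i1}\le(k\Delta)^{k|S_1|}tn^{1-v(S_1)}$, and we are done by~\eqref{eq:density}. Otherwise, $a_{i1}>0$ implies that any two vertices of $\phi_i^{-1}(T_1)$ are at distance at most $|S_1|$. So~\eqref{eq:scattered} gives
\[
\sum_{i=1}^ta_{i1}\le(k\Delta)^{2k|S_1|}\log^2n\cdot\max\big\{n^{|T_1|-v(S_1)},\,tn^{1-v(S_1)}\big\}.
\]
The maximum is at most $(2q)^{|S_1|}$, by~\eqref{eq:admissible} and~\eqref{eq:density}.
\end{proof}

A \emph{threat} is a quadruple $\tau=(S,\theta,T,P)$, where $S\in\cG$, the map $\theta$ is an embedding of $S$ into $F$, and $T,P\subseteq V(S)$ are disjoint sets such that $T$ is admissible and $\theta(P)\cap R_0=\emptyset$. Its \emph{weight} is
\[
\omega(\tau):=(\log^2n/n)^{|V(S)\sm(T\cup P)|}.
\]
Choose $i\in[t]$ uniformly at random, independently of $\phi$. We say that $\tau$ is \emph{active} if $\phi_i(\theta(u))=u$ for all $u\in T$ and $\phi(\theta(u))=u$ for all $u\in P$. For each $S$ there are at most $3^{v(S)}$ choices for $(T,P)$, and $v(S)\le k|S|$. Hence~\eqref{eq:spreadphi} and Claim~\ref{claim:ext} give
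\[
\EE\sum_{\tau\text{ active}}v(S)\,\omega(\tau)\le\frac1t\sum_{S\in\cG}v(S)(3\log^2n)^{v(S)}(k\Delta)^{2k|S|}(2q)^{|S|}\log^2n\le\frac{w_{q_1}(\cG)}t\le\frac n{\log^3n}.
\]
Fix $i$ and $\phi$ for which the sum on the left is at most $n/\log^3n$.

Call $x\in V(F)$ \emph{heavy} if the active threats with $x\in\theta(V(S))$ have total weight at least $1/4$. Call $u\in V$ \emph{heavy} if the active threats with $u\in V(S)$ have total weight at least $1/4$. There are at most $4n/\log^3n$ heavy vertices of each kind. Let $Q_0\subseteq V(F)$ consist of all vertices within distance $1$ of a vertex $x$ such that $x$ or $\phi_i(x)$ is heavy. Let $Q\supseteq Q_0$ be given by Lemma~\ref{lem:closure}, so that $|Q|=O(n/\log^2n)$.

Next choose $R\subseteq V(F)\sm Q$ with $n/\log n\le|R|=o(n)$ which contains $R_0\sm Q$ and every $x\notin Q$ with $\phi(x)\in\phi_i(Q)$. Put $P^*:=V(F)\sm(Q\cup R)$. Define $\psi:=\phi_i$ on $Q$ and $\psi:=\phi$ on $P^*$. This map is injective. Let $U$ be the set of unused vertices of $V$, so that $|U|=|R|$. Note that neither $R$ nor $U$ contains a heavy vertex. Any extension of $\psi$ by a bijection $R\to U$ satisfies (i) and (ii), and we show that some extension satisfies (iii).

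Call an active threat $\tau=(S,\theta,T,P)$ \emph{relevant} if no edge of $\theta(S)$ is contained in $Q$, and
\[
T=\theta^{-1}(Q),\qquad P=\theta^{-1}(P^*),\qquad V(S)\sm(T\cup P)\subseteq U .
\]
In this case, let $\pi_\tau$ be the partial injection from $R$ to $U$ which maps $\theta(u)$ to $u$ for each $u\in V(S)\sm(T\cup P)$. Suppose that an extension $\psi$ violates (iii) because of some $S\in\cG$, and let $\theta$ be the restriction of $\psi^{-1}$ to $V(S)$. Then $\theta^{-1}(Q)$ is admissible by Lemma~\ref{lem:closure}. Thus $\tau=(S,\theta,\theta^{-1}(Q),\theta^{-1}(P^*))$ is a relevant threat, and $\psi$ extends $\pi_\tau$. So it suffices to find a bijection $R\to U$ which extends no $\pi_\tau$.

Let $\tau$ be relevant. Every edge of $F$ at a heavy vertex is contained in $Q$, so $\theta(V(S))$ contains no heavy vertex. Hence $\omega(\tau)<1/4$, and in particular the domain of $\pi_\tau$ has size $j\ge1$. We apply Lemma~\ref{lem:LLL} with $z_\tau:=\omega(\tau)$. None of the $2j$ vertices in the domain and range of $\pi_\tau$ is heavy, so $\prod_{\tau'\sim\tau}(1-z_{\tau'})\ge(3/4)^{2j}$. A uniformly random bijection extends $\pi_\tau$ with probability at most
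\[
(3/|R|)^j\le(3\log n/n)^j\le z_\tau(3/4)^{2j}.
\]
Thus Lemma~\ref{lem:LLL} gives the desired bijection.
\end{proof}

\section{Finding scattered copies}\label{sec:scattered}

In this section we find a scattered sequence inside the random $k$-graph. Independent random placements are scattered, so by Theorem~\ref{thm:FKNP} it would be enough for their union to be spread. This can fail, because a dense $k$-graph may be assembled from pieces of $F$ in very many ways. We show that it holds after conditioning on a likely event.

\begin{lemma}\label{lem:scattered}
If $p\ge q\log^{2k+7}n$, then w.h.p.\ there is a scattered sequence $\phi_1,\dots,\phi_t$ of placements, each of which maps all edges of $F$ into $X_p$.
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_t$ be independent uniformly random placements, and put $Y:=\bigcup_i\phi_i(E(F))$.

We first check that w.h.p.\ the sequence is scattered. Let $1\le|T|\le k$ and $s\le n$. By Fact~\ref{fact:count}(iii), the number of indices to be bounded by~\eqref{eq:scattered} is binomial with mean at most $2(k\Delta)^{ks}tn^{1-|T|}$. By Chernoff's inequality, it exceeds~\eqref{eq:scattered} with probability at most $\exp(-\log^2n)$, and we take a union bound. For $s>n$ the bound is trivial. For $|T|>k$ it follows by passing to a $k$-subset of $T$, since $tn^{1-k}\le1$.

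For $S\subseteq X$, let $\emb(S)$ be the number of embeddings of $S$ into $F$. For connected $S\ne\emptyset$, put
\[
\nu(S):=t\,\emb(S)\,(3/n)^{v(S)}.
\]
For $z>0$, $e\in X$ and $B\subseteq X$, let $f_z(e,B):=\sum_S\nu(S)z^{-|S|}$, where the sum is over all connected $S$ with $e\in S\subseteq B\cup\{e\}$.

\begin{claim}\label{claim:partition}
If $f_z(e,B)\le1$ for all $e\in B$, then $\PP[B\subseteq Y]\le z^{|B|}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:partition}]
If $B\subseteq Y$, then there is a partition $B=B_1\cup\dots\cup B_t$ with $B_i\subseteq\phi_i(E(F))$. The $i$th inclusion has probability at most $\emb(B_i)(3/n)^{v(B_i)}$, which is at most the product of $\nu(S)/t$ over the components $S$ of $B_i$. The partition is determined by these components together with a label in $[t]$ for each of them. Hence $\PP[B\subseteq Y]\le\Psi(B)$, where $\Psi(B)$ is the sum of $\prod_S\nu(S)$ over all partitions of $B$ into connected sets $S$. For any $e\in B$ we have $\Psi(B)=\sum_{S}\nu(S)\Psi(B\sm S)$, summed over connected $S$ with $e\in S\subseteq B$. The hypothesis passes to subsets of $B$, so $\Psi(B)\le z^{|B|}$ by induction.
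\end{proof}

Put $\ell:=\lceil\log^2n\rceil$, $D:=\Delta\ell$, $y:=q\log^3n$ and $x:=q\log^{2k+4}n$. By Fact~\ref{fact:count}(i) and~\eqref{eq:density}, we have $\nu(S)\le2(3k\Delta)^{k|S|}q^{|S|}$. If $B$ has maximum degree at most $D$, then Fact~\ref{fact:count}(ii) now gives $f_y(e,B)\le1$ for all $e\in B$. So by Claim~\ref{claim:partition},
\begin{equation}\label{eq:lowdegree}
\PP[B\subseteq Y]\le y^{|B|}\qquad\text{whenever $B$ has maximum degree at most $D$.}
\end{equation}
This is enough to control the moments of $f_x(e,Y)$, thanks to the next estimate.

\begin{claim}\label{claim:moment}
Let $e\in U\subseteq X$, where $U$ has maximum degree at most $D$. Then
\[
\sum_{S\ni e\text{ connected}}\nu(S)\,x^{-|S|}y^{|S\sm U|}\le1/2 .
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:moment}]
By inverting the embeddings, we may sum instead over connected $H\subseteq E(F)$ and injections $\sigma\colon V(H)\to V$ with $e\in\sigma(H)$. Such a pair contributes $t(3/n)^{v(H)}x^{-|H|}y^{|H|-|H'|}$, where $H'$ is the set of edges of $H$ which are mapped into $U$.

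Fix $s=|H|$. There are at most $\Delta n$ choices for the edge $e_0$ mapped to $e$, then at most $(3k\Delta)^s$ choices for $H$, and at most $2^s$ choices for $H'$. Let $H_0,\dots,H_c$ be the components of $H'$, with $e_0\in H_0$. By Fact~\ref{fact:count}(i) applied to $U$, the number of choices for $\sigma$ is at most
\[
(kD)^{v(H)}n^{v(H)-v(H_0)}\prod_{j=1}^cn^{1-v(H_j)}.
\]
By~\eqref{eq:density}, we have $tn^{1-v(H_0)}\prod_{j\ge1}n^{1-v(H_j)}\le2q^{|H'|}\le2y^{|H'|}$. Hence the terms with $|H|=s$ contribute at most
$2\Delta\big(6k\Delta(3kD)^ky/x\big)^s$. As $D^ky/x=O(1/\log n)$, the sum over $s\ge1$ is at most $1/2$.
\end{proof}

Fix $e\in X$ and expand $f_x(e,Y)^\ell$ as a sum over connected sets $S_1,\dots,S_\ell$ containing $e$. Only sets which embed into $F$ contribute, so their union has maximum degree at most $D$. Put $U_j:=\{e\}\cup S_1\cup\dots\cup S_{j-1}$. By~\eqref{eq:lowdegree},
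\[
\EE\big[f_x(e,Y)^\ell\big]\le\sum_{S_1,\dots,S_\ell}\ \prod_{j=1}^\ell\nu(S_j)\,x^{-|S_j|}y^{|S_j\sm U_j|}\le2^{-\ell},
\]
where we applied Claim~\ref{claim:moment} to $S_\ell,S_{\ell-1},\dots,S_1$ in turn. By Markov's inequality and a union bound, w.h.p.\ $f_x(e,Y)\le1$ for all $e\in X$.

Let $\cE$ be the event that this holds and the sequence is scattered, so that $\PP[\cE]\ge1/2$. If $B\neq\emptyset$ and $\PP[B\subseteq Y\mid\cE]>0$, then $f_x(e,B)\le1$ for all $e\in B$, because $f_x(e,\cdot)$ is increasing. Claim~\ref{claim:partition} then gives $\PP[B\subseteq Y\mid\cE]\le2x^{|B|}$. Thus $Y$ is $2x$-spread conditional on $\cE$. Finally, $X_p$ can be coupled to contain $\lfloor\log n\rfloor$ independent random sets of density $2K_0x\log|X|$. By Theorem~\ref{thm:FKNP}, each of them contains the required sequence with probability at least $1/2$.
\end{proof}

\section{Proof of the transference theorem}\label{sec:transfer}

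\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Couple $G=\Gnp$ with independent copies $G_1,G_2$ of $X_{p/2}$ so that $G_1\cup G_2\subseteq G$. By Lemma~\ref{lem:scattered}, w.h.p.\ there is a scattered sequence $\phi_1,\dots,\phi_t$ of placements which map $F$ into $G_2$. Fix such a $G_2$. Let $\cH$ be the family of all sets
\[
\{(\psi(e),c(e)):e\in E(F)\sm J\},
\]
where $(\psi,c)$ is a coloured placement which is $\eps/2$-close to a member of $\cB$, and $J\subseteq E(F)$ satisfies $|J|\le\eps n/2$ and $\psi(J)\subseteq G_2$. Note that $\cH$ does not depend on $G_1$.

We verify the hypothesis of Lemma~\ref{lem:reduction}. Let $\chi^*\colon X\to[r]$ and let $\cG$ be light. By assumption, the set $\Phi$ of placements $\phi$ with $(\phi,\chi^*\circ\phi)\in\cB$ has size at least $K^{-n}n!$. Apply Lemma~\ref{lem:key} with $\eps/(2\Delta)$ in place of $\eps$ to obtain $\psi$ and $Q$, and put $J:=E(F[Q])$. By (i), the coloured placement $(\psi,\chi^*\circ\psi)$ is $\eps/2$-close to a member of $\cB$. We have $|J|\le\eps n/2$, and $\psi(J)\subseteq G_2$ by (ii). Hence $A:=\psi(E(F)\sm J)$ satisfies $\chi^*|_A\in\cH$, and it avoids $\cG$ by (iii).

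By Lemma~\ref{lem:reduction}, w.h.p.\ no $r$-colouring of $G_1$ avoids $\cH$. In this case, let $\chi$ be any $r$-colouring of $G$. Its restriction to $G_1$ contains a member of $\cH$, given by $\psi$, $c$ and $J$, say. Then $\psi$ maps all edges of $F$ into $G_1\cup G_2$, and $\chi\circ\psi$ agrees with $c$ outside $J$. So $\chi$ contains $(\psi,\chi\circ\psi)$, which is $\eps$-close to a member of $\cB$.
\end{proof}

\section{Proofs of the discrepancy results}\label{sec:discrepancy}

\subsection{High discrepancy}

To apply Theorem~\ref{thm:transfer}, we need many copies with high discrepancy in the complete hypergraph. For graphs and two colours, the existence of one such copy follows from~\cite{CGK}. We use the standard device of independent local switches.

\begin{lemma}\label{lem:dense}
Let $1/n\ll\mu\ll1/k,1/r,1/\Delta$ with $k,r\ge2$. Let $F$ be an $n$-vertex $k$-graph with maximum degree at most $\Delta$ and no isolated vertices. Then in every $r$-colouring of $\Kn$, at least $3^{-n}n!$ placements of $F$ have at least $e(F)/r+\mu n$ edges of the same colour.
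\end{lemma}

\begin{proof}
Let red be a most popular colour, and let $\alpha\ge1/r$ be its density. Write $\rho(\phi)$ for the number of red edges in the placement $\phi$. Greedily choose vertices $x_1,y_1,\dots,x_\ell,y_\ell$ of $F$ at pairwise distance at least $3$, where $\ell\ge n/(3k^2\Delta^2)$. Let $g_j(\phi)$ be the change in $\rho$ caused by swapping the images of $x_j$ and $y_j$. These swaps affect disjoint sets of edges. So the best combination of them gives a placement with
$\rho^*(\phi):=\rho(\phi)+\sum_j\max\{g_j(\phi),0\}$ red edges. For uniformly random $\phi$ we have $\EE[g_j]=0$, and therefore
\[
\EE[\rho^*]=\alpha e(F)+\frac12\sum_{j=1}^\ell\EE|g_j| .
\]

\begin{claim}\label{claim:switch}
If $\alpha\le3/4$, then $\EE|g_j|=\Omega_{k,r,\Delta}(1)$ for every $j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:switch}]
As $g_j$ depends on boundedly many values of $\phi$, we may take these to be independent uniform vertices, at a cost of $O(1/n)$. Let $f\colon [n]^k\to\{0,1\}$ indicate the tuples which form a red edge. Its mean $\alpha'$ lies in $[1/(2r),3/4]$. For $z\in[n]^{k-1}$, put $h_{uv}(z):=f(v,z)-f(u,z)$. With all variables independent and uniform, let
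\[
\beta:=\PP[h_{uv}(z)=1]=\PP[h_{uv}(z)=-1],\qquad \eta:=\PP[h_{uv}(z)\ne h_{uv}(z')].
\]
Resampling the $k$ arguments of $f$ one at a time shows that $2\alpha'(1-\alpha')\le2k\beta$. Next, for $w\in[n]^{k-2}$ we have
\[
1\ge f(v,v',w)-f(u,u',w)=h_{uv}(v',w)+h_{u'v'}(u,w).
\]
With probability at least $1-2\eta$, the right-hand side equals $h_{uv}(z)+h_{u'v'}(z')$. This last sum equals $2$ with probability $\beta^2$. Hence $2\eta\ge\beta^2=\Omega_{k,r}(1)$.

Now condition on the images $u$ and $v$ of $x_j$ and $y_j$. Then $g_j$ is the difference of two independent sums, over the edges at $x_j$ and at $y_j$, of terms of the form $h_{uv}(z)$. Since $h_{uv}$ is symmetric, the covariance of two terms in the same sum is the variance of their conditional expectation given their common coordinates, and so is non-negative. The sums are non-empty, so $\EE[g_j^2]\ge\EE_{u,v}\Var_z(h_{uv}(z))\ge\eta/2$. As $|g_j|\le2\Delta$, the claim follows.
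\end{proof}

If $\alpha>3/4$, then $\alpha e(F)\ge e(F)/r+n/(4k)$. Thus $\EE[\rho^*]\ge e(F)/r+2\mu n$ in either case. Since $\rho^*\le\Delta n$, at least a $\mu/\Delta$-fraction of all placements have $\rho^*\ge e(F)/r+\mu n$. Each placement arises from at most $2^n$ placements by swaps, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_0$ be the constant from Lemma~\ref{lem:dense}. Let $\cB$ consist of the coloured placements with at least $e(F)/r+\mu_0n$ edges of some colour, and apply Theorem~\ref{thm:transfer} with $K=3$ and $\eps=\mu_0/2$. Since $e(F)\le\Delta n$, we may take $\mu:=\mu_0/\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
For any $H\subseteq F$ with $v$ vertices and $e\ge1$ edges, the first moment bound gives $p_0(F)\ge n^{-v/e}/2$. Let $H$ attain $m_k(F)$, taking $H$ to be a single edge if no subgraph does. We claim that $m_k(F)\le ke/v$. This is clear for a single edge. It follows from $e\le k+1$ if $v=k+1$, and from $v/(v-k)\le k$ if $v\ge k+2$. Hence $n^{-1/m_k(F)}\le(2p_0(F))^{1/k}$. If $H$ attains $m_k(F)$, then also $v/e\le1/m_k(F)+k/e$. So $e=\Omega(\log n)$ gives $n^{-1/m_k(F)}=O(p_0(F))$. Both statements now follow from Theorem~\ref{thm:main}.
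\end{proof}

\subsection{Optimal discrepancy}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The upper bound follows by restricting an extremal colouring of $\Kn$. For the lower bound, fix $\gamma>0$. It suffices to show that every subsequence has a further subsequence along which w.h.p.\ $D_r(F_n,\Gnp)\ge D_r(F_n,\Kn)-8\gamma n$.

Let $\Delta$ bound the degrees. Delete at most $\gamma n$ edges from $F_n$ to obtain $F_n'$, whose components have at most $h$ vertices. Passing to a subsequence, we may assume that $D_r(F_n,\Kn)/n$ converges to some $d$. We may also assume that, for each $H$, the number of components of $F_n'$ isomorphic to $H$, divided by $n$, converges. Fix a large $b$ in the subsequence, and let $n$ be much larger. Let $F^*$ be the $n$-vertex $k$-graph formed by $\lfloor n/b\rfloor$ disjoint copies of $F_b'$, called \emph{blocks}, and some isolated vertices. By matching up isomorphic components, we may identify $V(F^*)$ with $V(F_n)$ so that all but at most $\gamma n$ edges of $F^*$ are edges of $F_n$.

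Consider an $r$-colouring of $\Kn$. For a colour $c$ and a $b$-set $B\subseteq[n]$, let $g_c(B)$ be the largest number of edges of colour $c$ in a copy of $F_b'$ on $B$. For every $B$ we have
\[
\max_cg_c(B)\ge D_r(F_b,K_b^{(k)})-\gamma b\ge(d-2\gamma)b .
\]
Replacing one vertex of $B$ changes $g_c$ by at most $\Delta$. So for uniformly random $B$, exposing its vertices one at a time gives $\Var(g_c)\le\Delta^2b$. Hence some colour $c$ has $\EE[g_c]\ge(d-2\gamma)b-r\Delta\sqrt b\ge(d-3\gamma)b$.

Take a uniformly random placement, and permute the images within each block so as to maximise the number of edges of $F^*$ of colour $c$. This number has expectation at least $(d-4\gamma)n$, so it is at least $(d-5\gamma)n$ with probability at least $\gamma/\Delta$. Each outcome arises from at most $b^n$ placements. Thus at least $(\gamma/\Delta)b^{-n}n!$ placements of $F_n$ have at least $(d-6\gamma)n$ edges of colour $c$. By Theorem~\ref{thm:transfer} with $K=2b$ and $\eps=\gamma$, w.h.p.\ $D_r(F_n,\Gnp)\ge(d-7\gamma)n$, as required.
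\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:C4}]
Let $C$ be a $4$-cycle in $G=G^{(2)}(n,p)$. Starting from $H:=C$, repeatedly add to $H$ a $4$-cycle of $G$ which shares an edge with $H$ but is not contained in it, chosen by some fixed rule. Any two of the final graphs $H$ are equal or edge-disjoint. Call a step \emph{regular} if it adds two vertices, and call $C$ \emph{tame} if all steps are regular. A regular step adds three edges and creates exactly one $4$-cycle. So if $C$ is tame, we can colour $H$ step by step so that each of its $4$-cycles has two edges of each colour. Do this once for every such $H$, and colour the remaining edges arbitrarily.

If $C$ is not tame, then $G$ contains a graph built from $C$ in $j\ge0$ regular steps, together with either a further edge on its vertex set or a further vertex with two neighbours in it. There are at most $16^j$ ways to arrange $j$ regular steps, since they can be encoded by a plane tree in which each non-root node selects one of the four edges of its parent. The expected number of $4$-cycles which are not tame is therefore at most
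\[
\sum_{j\ge0}16^j(2j+4)^2n^{2j+4}p^{3j+4}(p+np^2)=O(n^4p^5+n^5p^6)=o(n),
\]
using that $n^2p^3=o(1)$. So w.h.p.\ all but $o(n)$ of the $4$-cycles of $G$ are balanced.
\end{proof}

\section{Concluding remarks}

We have shown that Ramsey-type properties of bounded-degree spanning structures pass from the complete hypergraph to the random one at the density $n^{-1/m_k(F)}$, up to a polylogarithmic factor. Several problems remain.

\begin{itemize}
\item We have not optimised the power of the logarithm. Does $p\ge C\max\{p_0(F),n^{-1/m_k(F)}\}$ suffice in Theorem~\ref{thm:main}? For tight Hamilton cycles with $k\ge3$, this would give $p_1=O(1/n)$.

\item We do not determine $p_1(F)$ for every $F$. In particular, $m_k(F)$ may be attained only on $o(n)$ edges, whose colours do not matter. It seems likely that such edges only affect $p_0(F)$, and that the exponent $1/k$ in Corollary~\ref{cor:thresholds} can be increased. The obstacle in our proof is Lemma~\ref{lem:scattered}, which would have to allow the copies to share their densest parts. What is the best exponent?

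\item Does Theorem~\ref{thm:optimal} hold without hyperfiniteness? By Theorem~\ref{thm:transfer}, it would suffice to prove the following statement about complete hypergraphs: for every $\eps>0$ there is $K$ such that every $r$-colouring of $\Kn$ has at least $K^{-n}n!$ placements of $F$ with at least $D_r(F,\Kn)-\eps n$ edges of one colour.

\item It would be interesting to extend Theorem~\ref{thm:transfer} to structures of unbounded degree, such as Steiner systems, and to random subgraphs of hypergraphs with large minimum degree.
\end{itemize}

\end{document}
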